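# A short proof of the structural metatheory of the lambda-free framework TF, at every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adams proved Cut, Functionality and Context Conversion for the logical framework TF, assuming that the specification is *good*: both sides of every derivable equation are well typed. For specifications with equations he established goodness only up to order 2, and he conjectured it for all orderable specifications. We give a shorter proof of his theorem, based on a single instantiation lemma. A small extension of that lemma proves his conjecture.

## 1. Known results and what is new

TF is a dependently typed logical framework, due to Aczel and developed by Adams [1], which contains only β-normal, η-long terms. Section 2 recalls the definitions. We consider three properties.

- **Cut.** If Γ, x:K, Δ ⊢ J and Γ ⊩ F : K, then Γ, Δ[F/x] ⊢ J[F/x].
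- **Functionality.** If Γ, x:K, Δ ⊢ M : T and Γ ⊩ F = G : K, then Γ, Δ[F/x] ⊢ M[F/x] = M[G/x] : T[F/x].
- **Context Conversion.** If Γ, x:K, Δ ⊢ J and Γ ⊩ K = K′, then Γ, x:K′, Δ ⊢ J.

A calculus is *good* if Γ ⊢ M = N : T always implies Γ ⊢ M : T and Γ ⊢ N : T. A specification is *good* if its calculus is, and *n-good* if the implication holds for all Γ of order at most n.

### Previous results

Adams's main theorem [1, Theorem 3.8] derives the three properties, for contexts of order at most n, from n-goodness. Its proof [1, Appendix A] has the standing assumption that "every kind, context, variable, constant and abstraction that appears is of order ≤ n". It uses seven lemmas and two double inductions.

Specifications without equations are easily seen to be good. Adams also proves that orderable specifications of order at most 2 are 2-good [1, Theorem 3.7 and Appendix B]. That proof uses seven indexed families of statements, seven implications between them, and an induction on sequences of declarations. It does not cover Martin-Löf type theory with W-types or UTT. The general case is [1, Conjecture B.2].

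I know of no other proof of these theorems and no resolution of the conjecture. Related results concern frameworks without declared equations [3, 7, 8], frameworks with β-redexes and ordinary substitution [4, 5], or second-order theories [6].

### Results

For n ≤ ω, let TFₙ(𝒯) be TF over the specification 𝒯, with all contexts in derivations restricted to order at most n. For n = ω this is the unrestricted calculus TF(𝒯).

**Theorem A.** For every specification 𝒯 and every n ≤ ω, if TFₙ(𝒯) is good, then it satisfies Cut, Functionality and Context Conversion.

This is Adams's main theorem with his standing assumption made explicit. If all declarations have order at most n+1, then a rule whose conclusion has a context of order at most n has only such contexts in its premises. In that case the restriction on derivations is automatic, and the hypothesis says exactly that 𝒯 is n-good. The appendix shows that Adams's statement becomes false if the standing assumption is simply dropped.

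**Theorem B (Adams's conjecture).** Every orderable specification is good. Hence it satisfies Cut, Functionality and Context Conversion with no restriction on orders.

The simplifications are as follows.

1. One observation about head symbols handles all the substantial cases of Cut and Functionality. At each order, the two then follow one after the other by routine inductions.
2. Context Conversion is Cut with an η-expanded variable. It needs no induction on derivations, and no symmetry or transitivity lemmas for kinds or contexts. This replaces [1, A.3–A.9].
3. Functionality for both sides of an equation can be proved before those sides are known to be typed, after adding premises to two rules. This replaces all of [1, Appendix B] and removes its order bound.

**Credit.** Induction on the order of the instantiated variables is the standard method for hereditary substitution [1, 3, 8]. The two-step equality in Step 1 below is also used by Adams. Deriving context conversion from substitution is familiar for traditional frameworks [5], and η-expansion plays a similar role for subsorting in [7]. Adding premises and later proving them redundant is also standard [5, 6]. What is new in Theorem B is the one-sided choice of premises together with the two-sided statement of Lemma 2(b).

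The only external result used is that every simply typed λ-term is βη-equal to a unique β-normal, η-long term [2].

## 2. The calculus

### Syntax

An *arity* is a finite tuple of arities. The empty tuple has order 0. Any other tuple has order one more than the greatest order of its entries. Every *symbol* z, meaning a variable or a constant, has an arity. The following expressions are formed, respecting arities.

- *Objects* zU, where U is a sequence of abstractions.
- *Abstractions* [y₁,…,yₘ]M, where M is an object and m ≥ 0.
- *Base kinds* Type and El A, where A is an object.
- *Kinds* (Ξ)S, where Ξ is a context and S is a base kind.
- *Contexts* y₁:L₁,…,yₘ:Lₘ, where the yᵢ are distinct and each kind Lᵢ has the arity of yᵢ.

The arity of a context Ξ, and of a kind (Ξ)S, is the tuple of the arities of the variables of Ξ. We write (y:L)K for the kind obtained by prefixing y:L to the context of K. Bound variables are always chosen fresh, and ≡ is identity up to their renaming.

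Reading arities as simple types, abstractions are exactly the β-normal, η-long terms. Write x^η for the long form of the variable x. If U has the arity of Ξ, the *instantiation* E[U] is obtained by substituting U for the variables of Ξ in E and normalising. This agrees with the recursive definition in [1], whose clauses perform β-steps and return a long normal form. For sequences called σ or τ we omit the brackets.

Define z_σ(W) to be P[W] if σ instantiates z by [y₁,…,yₘ]P, and to be zW if σ does not instantiate z. Uniqueness of normal forms gives the following laws.

- **(S1)** (zU)σ ≡ z_σ(Uσ).
- **(S2)** (E[U])σ ≡ (Eσ)[Uσ], when the variables instantiated by U are fresh for σ.
- **(S3)** Instantiating x by y^η just replaces x by y. Instantiating a variable that is not free has no effect.

### Judgements

The primitive judgements are "Γ valid", Γ ⊢ M : T and Γ ⊢ M = N : T, where T is a base kind. We write Γ ⊢ J for any of them. The *sides* of the last two are M, and M and N, respectively. Their *kind* is T.

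The symbol ⊩ abbreviates finite sets of primitive judgements. In this table, Ξ is y₁:L₁,…,yₘ:Lₘ and ȳ is y₁,…,yₘ.

| Abbreviation | Meaning |
|---|---|
| Γ ⊩ Type kind, or Γ ⊩ Type = Type | Γ valid |
| Γ ⊩ El A kind | Γ ⊢ A : Type |
| Γ ⊩ El A = El B | Γ ⊢ A = B : Type |
| Γ ⊩ (y:L)K kind | Γ, y:L ⊩ K kind |
| Γ ⊩ (y:L)K = (y:L′)K′ | Γ ⊩ L = L′ and Γ, y:L ⊩ K = K′ |
| Γ ⊩ [ȳ]M : (Ξ)S | Γ, Ξ ⊢ M : S |
| Γ ⊩ [ȳ]M = [ȳ]N : (Ξ)S | Γ, Ξ ⊢ M = N : S |
| Γ ⊩ U :: Ξ | Γ valid, and Γ ⊩ Uᵢ : Lᵢ[U] for all i |
| Γ ⊩ U = V :: Ξ | Γ valid, and Γ ⊩ Uᵢ = Vᵢ : Lᵢ[U] for all i |

In the last line the kinds depend only on the left sequence U.

### Specifications and rules

A *specification* 𝒯 is a set of constant declarations c : (Ξ)S and equation declarations (Ξ)(M = N : S). The order of a declaration is that of Ξ. Declarations have no free variables, as [1, Theorem 3.5(3)] presupposes.

In the rules below, z : (Ξ)S is declared in Γ or in 𝒯, and (ax) refers to a declared equation (Ξ)(M = N : S).

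| Rule | Premises | Conclusion |
|---|---|---|
| (emp) | none | the empty context is valid |
| (ctx) | Γ ⊩ K kind, with x fresh | Γ, x:K valid |
| (app) | Γ ⊩ U :: Ξ | Γ ⊢ zU : S[U] |
| (cong) | Γ ⊩ U = V :: Ξ | Γ ⊢ zU = zV : S[U] |
| (ax) | Γ ⊩ U :: Ξ | Γ ⊢ M[U] = N[U] : S[U] |
| (ref) | Γ ⊢ M : T | Γ ⊢ M = M : T |
| (sym) | Γ ⊢ M = N : T | Γ ⊢ N = M : T |
| (trans) | Γ ⊢ M = N : T and Γ ⊢ N = P : T | Γ ⊢ M = P : T |
| (conv) | Γ ⊢ M : El A and Γ ⊢ A = B : Type | Γ ⊢ M : El B |
| (conv=) | Γ ⊢ M = N : El A and Γ ⊢ A = B : Type | Γ ⊢ M = N : El B |

These are Adams's rules, with those for variables and constants merged.

The *formation judgements* of a declaration are Ξ ⊩ S kind and, for an equation, also Ξ ⊢ M : S and Ξ ⊢ N : S. A specification is *orderable* if its declarations can be well-ordered so that the formation judgements of each are derivable from the earlier declarations.

**Lemma 1.**

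(a) If Γ, Δ ⊢ J, then Γ is valid. If Γ, x:K, Δ ⊢ J, then Γ ⊩ K kind. In a derivable judgement, every free variable is declared before it is used.

(b) *Weakening.* If Γ, Δ ⊢ J and Γ, Φ is valid, with the variables of Φ and Δ disjoint, then Γ, Φ, Δ ⊢ J.

*Proof.* Use induction on derivations. For (a), each typing or equality rule has a premise with the same context as its conclusion, and the premise of (ctx) has a context extending Γ. No rule introduces an undeclared variable.

For (b), if J is "valid" and Δ is empty, the conclusion is a hypothesis. Otherwise, apply the induction hypothesis to the premises and reapply the rule. ∎

## 3. Proof of Theorem A

We work in a good calculus TFₙ(𝒯). No step introduces a variable of higher order than those already present, so all contexts stay within the bound. Lemmas 2–4 use goodness only at the two places marked (†) and (‡).

**Lemma 2 (Instantiation).** Suppose that Γ ⊩ σ :: Θ, that Γ ⊩ σ = τ :: Θ, and that Γ, Θ, Δ ⊢ J. Then:

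(a) Γ, Δσ ⊢ Jσ.

(b) Γ, Δσ ⊢ Rσ = Rτ : Tσ for each side R of J, where T is the kind of J.

By (ref), the choice τ = σ is always allowed, so (a) needs no τ.

*Proof.* We use induction on the order of Θ. The context Δ varies in the inner inductions below, and Γ′ stands for Γ, Δσ.

**Step 1: the images of a symbol obey (app) and (cong).** Let z : (Ξ)S be declared in 𝒯 or in the valid context Γ, Θ, Δ. Suppose that Γ′ ⊩ W :: Ξσ and Γ′ ⊩ W = W′ :: Ξσ. We claim that

> **(H)**  Γ′ ⊢ z_σ(W) : (Sσ)[W]  and  Γ′ ⊢ z_σ(W) = z_τ(W′) : (Sσ)[W].

If z is not a variable of Θ, then it has kind (Ξσ)Sσ in Γ′ or in 𝒯. So (H) follows by (app) and (cong).

Otherwise, let σ and τ instantiate z by [ȳ]P and [ȳ]Q. The hypotheses on σ and τ, together with Weakening, give

> Γ′, Ξσ ⊢ P : Sσ  and  Γ′, Ξσ ⊢ P = Q : Sσ.

The context Ξσ has lower order than Θ, so the lemma applies to the pair W, W′. In context Γ′ and at kind (Sσ)[W], part (a) types P[W] and gives P[W] = Q[W]. Part (b) gives Q[W] = Q[W′]. Now (trans) yields (H).

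**Step 2: part (a).** We use induction on the derivation of J. If J is "valid" and Δ is empty, the conclusion is part of the hypothesis on σ.

Otherwise, apply the induction hypothesis to the premises. By (S2), this turns U :: Ξ into Uσ :: Ξσ, and turns U = V :: Ξ into Uσ = Vσ :: Ξσ. Every rule other than (app) and (cong) can then be reapplied.

For these two rules, use (S1), (S2) and (H), with τ = σ and W = Uσ.

- For (app), take W′ = W, using (ref).
- For (cong), take W′ = Vσ. The remaining hypothesis Γ′ ⊩ Uσ :: Ξσ follows from Γ′ ⊩ Uσ = Vσ :: Ξσ by goodness. **(†)**

**Step 3: part (b).** By goodness, we may assume that J is R : T. **(‡)** We use induction on its derivation, which ends in (app) or (conv).

- For (app), with R ≡ zU, part (a) gives Γ′ ⊩ Uσ :: Ξσ. The induction hypothesis gives Γ′ ⊩ Uσ = Uτ :: Ξσ. Apply (H).
- For (conv), apply the induction hypothesis to the typing premise and (a) to the equation premise. Then use (conv=). ∎

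**Lemma 3 (Identity).** If Γ is valid and contains x:K, then Γ ⊩ x^η : K.

*Proof.* We use induction on the order of K ≡ (Ξ)S. By Lemma 1, the context Γ, Ξ is valid. Let U list the long forms of the variables of Ξ. The induction hypothesis and (S3) give Γ, Ξ ⊩ U :: Ξ. Hence Γ, Ξ ⊢ xU : S by (app), which is the claim. ∎

**Lemma 4 (Conversion).** Suppose that K and K′ are kinds in Γ and that Γ ⊩ K = K′. Then:

(a) Γ ⊩ F : K if and only if Γ ⊩ F : K′.

(b) Γ, x:K, Δ ⊢ J if and only if Γ, x:K′, Δ ⊢ J.

*Proof.* We use induction on the size of the arity of K, for all Γ.

(a) For base kinds, use (conv) and (sym). Otherwise write K ≡ (y:L)K₀, K′ ≡ (y:L′)K₀′ and F ≡ [y]F₀. By Lemma 1, L and L′ are kinds in Γ. By (b) for L, the declarations y:L and y:L′ are interchangeable. In particular, K₀ and K₀′ are both kinds in Γ, y:L. Using (a) for K₀, we obtain

> Γ, y:L ⊩ F₀ : K₀  ⇔  Γ, y:L ⊩ F₀ : K₀′  ⇔  Γ, y:L′ ⊩ F₀ : K₀′.

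(b) Let x′ be fresh. Lemma 3 and part (a), applied in the weakened context Γ, x′:K′, give Γ, x′:K′ ⊩ x′^η : K. Weaken the given judgement to Γ, x′:K′, x:K, Δ ⊢ J. Instantiate x by x′^η using Lemma 2(a), and rename x′ to x. By (S3), the result is Γ, x:K′, Δ ⊢ J.

The converse is proved in the same way, since (a) is an equivalence. ∎

**Proof of Theorem A.** Cut and Functionality are Lemma 2 with Θ equal to x:K. For Functionality, goodness supplies Γ ⊩ F : K.

Context Conversion is Lemma 4(b), once we know that Γ ⊩ K = K′ makes both K and K′ kinds in Γ. We prove this by induction on K. For base kinds it is goodness. For (y:L)K₀ = (y:L′)K₀′, the induction hypothesis makes L and L′ kinds in Γ, and makes K₀ and K₀′ kinds in Γ, y:L. Lemma 4(b) then makes K₀′ a kind in Γ, y:L′. ∎

## 4. Proof of Theorem B

The *guarded calculus* of a specification is TF with the following extra premises, called *guards*.

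- The rule (cong) also requires Γ ⊩ U :: Ξ.
- The rule (ax) also requires Γ ⊢ M[U] : S[U] and Γ ⊢ N[U] : S[U].

The rule (cong) does not require V :: Ξ. This matters because Step 1 has no typing for W′ available. Deleting the guards turns a guarded derivation into a derivation of TF.

**Lemma 5.** Lemmas 1–4 hold in the guarded calculus of every specification.

*Proof.* The proofs of Lemmas 1, 3 and 4 are unchanged. We check the three steps of Lemma 2.

In Step 1, the guard for (cong) is the hypothesis Γ′ ⊩ W :: Ξσ.

In Step 2, the guards of (ax) instantiate to the required guards by (S2). At (†), the induction hypothesis applied to the guard of (cong) replaces goodness.

In Step 3, we omit (‡) and use induction on the derivation of J itself. The two typing cases are as before, and (conv=) is treated like (conv). For (ref), (sym), (trans) and (ax), every side of the conclusion is a side of a premise with the same context and kind. The induction hypothesis therefore settles these cases.

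There remains (cong), with conclusion zU = zV : S[U]. Part (a) gives Γ′ ⊩ Uσ :: Ξσ. Part (a) and the induction hypothesis also give

> Uᵢσ = Vᵢσ,  Uᵢσ = Uᵢτ,  Vᵢσ = Vᵢτ,

all in Γ′ and all at the same kind (Lᵢσ)[Uσ]. Hence, using (trans),

> Γ′ ⊩ Uσ = Uτ :: Ξσ  and  Γ′ ⊩ Uσ = Vτ :: Ξσ.

Now (H) gives (zU)σ = (zU)τ and (zU)σ = (zV)τ at kind (S[U])σ. The first equation is the claim for the left side. Part (a) gives (zU)σ = (zV)σ, so the second equation yields the claim for the right side by (sym) and (trans). ∎

Lemma 2 extends to kinds as follows:

> **(K)**  If Γ ⊩ σ :: Θ, Γ ⊩ σ = τ :: Θ and Γ, Θ ⊩ L kind, then Γ ⊩ Lσ = Lτ.

Indeed, Lemma 1(a) and (ref) give Γ, Θ ⊩ L = L. The members of this set have the form Γ, Θ, Φ ⊢ A = A : Type or "Γ, Θ, Φ valid". Lemma 2 turns them into Γ, Φσ ⊢ Aσ = Aτ : Type and "Γ, Φσ valid". These are exactly the members of Γ ⊩ Lσ = Lτ.

**Lemma 6.** Suppose that the guarded calculus derives the formation judgement of every declared constant. Then the guarded calculus is good.

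*Proof.* We use induction on the derivation of an equation. For (ax), the guards are the required typings. The cases (ref), (sym), (trans) and (conv=) are immediate.

Consider (cong) for z : (Ξ)S, where Ξ is y₁:L₁,…,yₘ:Lₘ. By the hypothesis and Lemma 1, we have Γ ⊩ (Ξ)S kind. The guard gives Γ ⊢ zU : S[U]. The induction hypothesis gives Γ ⊩ Vᵢ : Lᵢ[U] for every i.

We show Γ ⊩ Vᵢ : Lᵢ[V] by induction on i. The kind Lᵢ is well formed over Γ and the first i−1 declarations of Ξ. The first i−1 entries of U, and those of V, satisfy these declarations. Thus Lᵢ[U] and Lᵢ[V] are kinds in Γ by Lemma 2(a), and they are equal by (K). Lemma 4(a) gives the claim.

Therefore Γ ⊢ zV : S[V] by (app). Finally, (K) gives Γ ⊩ S[U] = S[V], so Γ ⊢ zV : S[U]. ∎

**Proof of Theorem B.** Call a specification *checked* if its guarded calculus derives the formation judgements of all its declarations.

In the guarded calculus of a checked specification, the guards follow from the other premises. For (cong), this is Lemma 6. For (ax), weaken Ξ ⊢ M : S and Ξ ⊢ N : S to the context Γ, Ξ, and instantiate by U using Lemma 2(a). By induction on derivations, TF and the guarded calculus therefore derive the same judgements. In particular, a checked specification is good.

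Now let 𝒯 be orderable, and let 𝒯_δ consist of the declarations before δ. We show by well-founded induction that the guarded calculus of 𝒯_δ derives the formation judgements of δ. The induction hypothesis makes 𝒯_δ checked. By orderability, TF(𝒯_δ) derives the formation judgements of δ. By the previous paragraph, so does its guarded calculus.

Thus 𝒯 is checked, and hence good. Theorem A with n = ω gives the three properties. ∎

## Appendix. The order convention cannot be dropped

Nothing above depends on this appendix. It shows that Theorem A cannot be strengthened by allowing arbitrary derivations while assuming only n-goodness.

**Proposition.** There is a 2-good specification of order 4 for which Cut fails in a context of order 2.

*Proof.* Put L ≡ (X:Type)Type and K ≡ (h:L)Type. Call a context *low* if its order is at most 2. Variables in argument position stand for their long forms. Let 𝒯₀ have the constants

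> o : Type,  D : (g:K)Type,  a : (g:K)El(Dg),  B, C : (y:El o)Type,
>
> r : L,  Π : (X:Type, Y:(y:El X)Type)Type.

Write u(G) for B(aG) and v(G) for C(aG). The equations of 𝒯₀ form the least set containing the following.

- **(E1)** (Ξ)(DG = o : Type), whenever Ξ is low and the guarded calculus of 𝒯₀ derives Ξ ⊩ G : K.
- **(E2)** (g:K)(u(g) = v(g) : Type).
- **(E3)** (f:L, g:K)(r(f(u(g))) = o : Type).

The constants have well-formed kinds, so Lemma 6 applies to 𝒯₀. Let d be an undeclared constant of order 0. Obtain 𝒯 by adding constants s, t : (f:L)El d and the equation

- **(E4)** (f:L, k:(g:K, y:El o)El(r(f(v(g)))))(sf = tf : El d).

**The specification 𝒯 is 2-good.** We claim that each judgement derivable in TF(𝒯) with a low context Γ is of one of two sorts:

1. It is derivable in the guarded calculus of 𝒯₀, and so does not contain d.
2. Its kind is El d, and each side has the form sF or tF with Γ ⊩ F : L.

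The claim and Lemma 6 give 2-goodness. We prove the claim by induction on derivations.

The rules for s and t, and (E4), give sort 2. For these we use only the premise for f, together with Lemma 6 for (cong). The rules (ref), (sym) and (trans) preserve both sorts.

In every other rule the premises have low contexts, and they are of sort 1 because none has kind El d. To see this, inspect the validity or type-equation premise first, and then the others from left to right. It remains to supply the guards.

For (cong) they come from Lemma 6, and for (E1) from Lemma 2(a). In an instance of (E2) or (E3), we have Γ ⊩ G : K with Γ low. Thus (Γ)(DG = o : Type) is declared, and Lemma 3 yields Γ ⊢ DG = o : Type. So aG has kind El o, and u(G) and v(G) are types. The guards follow, using Lemma 2(a) for (E3).

**An instance of Cut.** In the context f:L, g:K, y:El o, the rules (E3), (E2) and (cong) give o = r(f(v(g))). Taking k to be [g,y]y in (E4), we obtain

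> f:L ⊢ sf = tf : El d.

The abstraction P ≡ [X]Π(X,[y]X) has kind L. Cut would therefore give ⊢ sP = tP : El d. We show that this judgement is not derivable.

Let ≈ be the congruence on raw objects generated by all arity-correct instances of (E1)–(E4). Derivable equality implies ≈. Note also that every side of a derivable judgement can be traced back to a side of the conclusion of (app), (cong) or (ax).

*(i) For a variable g, the object Dg is ≈ only to itself.* It suffices to show that Dg is not an instance of the left side of (E1). Write G ≡ [h]N, and let σ instantiate the low context Ξ. We show Nσ ≢ g([X]hX) by induction on N.

If the head of N is h or a constant, that head survives instantiation. Otherwise N ≡ e(N₁,…,Nₘ), where e has order at most 1. Then Nσ is an ordinary capture-avoiding substitution R[N₁σ/y₁,…,Nₘσ/yₘ], with h not free in R. If R is some yᵢ, use the induction hypothesis. The only other possibility is R ≡ g([X]yᵢ) with Nᵢσ ≡ hX, and this would capture X.

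It follows that ag never has kind El o, so u(g) and v(g) are never typable. They are also the only objects that are ≈ to v(g).

*(ii) The object Q ≡ Π(v(g),[y]v(g)) is not a side of any derivable judgement.* It cannot come from (ax). A use of (app) or (cong) would require a valid context containing y:El A with A ≈ v(g), which contradicts (i).

*(iii) Neither is rQ.* A use of (app) or (cong) would make Q a side. A use of (E3), with f instantiated by [X]R, would require R[u(G)/X] ≡ Q. Since B does not occur in Q, this forces R ≡ Q. The premise for f then makes Q a side.

Finally, the body of P is ≈ only to itself. A derivation of ⊢ sP = tP : El d must therefore use (E4), in the empty context, with f instantiated by P. Its premise for k has the form

> g:K, y:El o ⊢ N : El(rQ).

The rule (app) cannot produce this kind in this context. The rule (conv) would make rQ a side, which contradicts (iii). ∎
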